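\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\title[Higher Gaussian maps for plane curves and curves on surfaces]{Higher Gaussian maps for plane curves and for curves on surfaces}
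\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the rank of every higher Gaussian (or Wahl) map of the canonical bundle of a smooth plane curve of degree $d$ and genus $g$. The formula proved by Faro, Frediani and Lacopo for orders $k\le (d-6)/2$ holds exactly for $k\le d-4$. The map of order $d-3$ is injective of rank $g$, and the later ones are zero. More generally, let $C$ be a smooth curve on any smooth projective surface $X$, with $C-(k+3)A$ ample for some very ample $A$. We identify the cokernel of the $k$-th Gaussian map of $C$ in terms of differential operators from $K_X$ to $\OO_X$. The constant $k+3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. The space $H^0(K_C)\otimes H^0(K_C)$ is filtered by the order of vanishing along the diagonal $\Delta_C\subset C\times C$. Taking leading terms gives the Gaussian (or Wahl) maps
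$$
\gamma^k_C: H^0(C\times C, I^k_{\Delta_C}\otimes (K_C\boxtimes K_C))\longrightarrow H^0(C,K_C^{\otimes(k+2)}),\qquad k\ge 0 .
$$
These maps are sensitive to the surfaces that contain $C$. The map $\gamma^1_C$ is onto for a general curve of genus $10$ or at least $12$ \cite{chm}, but not for a hyperplane section of a K3 surface \cite{wahl87,bm}. The map $\gamma^2_C$ is onto for a general curve of genus at least $18$ \cite{ccm}, but it has corank at least $2$ for a curve on an abelian surface \cite{cfp}. For fixed $k$, the map $\gamma^k_C$ is onto for a general curve of large genus \cite{ro}. The maps of even order also enter the study of the second fundamental form of the Torelli map \cite{cpt,fflhyp}. Their ranks are known for hyperelliptic curves \cite{fflhyp}, and there are lower bounds for general trigonal curves \cite{la}.

For smooth plane curves, the corank of $\gamma^1_C$ was found by Wahl \cite[Remark 4.9]{wahl90}. Faro, Frediani and Lacopo \cite[Theorem 1.1]{ffl} proved that in degree $d$ the corank of $\gamma^k_C$ is $k(k+3)(2k+3)/2$, provided that $k\le (d-6)/2$. Our first result gives the rank for all $k$.

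\begin{theorem}\label{thmA} (see Theorem \ref{plane})
Let $C$ be a smooth plane curve of degree $d\ge4$ and genus $g$, with equation $F=0$.
\begin{enumerate}
\item For $0\le k\le d-4$,
$$\rank(\gamma^k_C)=\frac{2k+3}{2}\big(d(d-3)-k(k+3)\big),\qquad \corank(\gamma^k_C)=\frac{k(k+3)(2k+3)}{2}.$$
\item The map $\gamma^{d-3}_C$ is injective of rank $g$. Its image consists of the forms of degree $d-3$ in the three partial derivatives of $F$.
\item For $k\ge d-2$ the domain of $\gamma^k_C$ is zero.
\end{enumerate}
\end{theorem}

The proof in \cite{ffl} identifies the image of $\gamma^k_C$ with the image of $H^0(S^k\Omega^1_{\PP^2}|_C\otimes K_C^{\otimes 2})$. These two spaces are different for $(d-3)/2<k\le d-4$ (Remark \ref{half}). We therefore treat all orders up to $k$ together, replacing symmetric differentials with bundles of principal parts. The same argument gives the ranks for all reduced plane curves, and for hypersurfaces of any dimension (Remark \ref{further}).

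Our second result extends part (1) to every smooth projective surface $X$. Consider the global differential operators $K_X\to\OO_X$ of order at most $k-1$ that induce the zero map $H^1(K_X)\to H^1(\OO_X)$. Their symbols form a subspace
$$Q_k(X)\subseteq H^0(X,S^{k-1}T_X\otimes K_X^{-1}).$$

\begin{theorem}\label{thmB} (see Theorem \ref{surface})
Let $X$ be a smooth projective surface, $A$ a very ample divisor and $k\ge1$. If $C\subset X$ is a smooth curve such that $C-(k+3)A$ is ample, then
$$\coker(\gamma^k_C)\cong Q_k(X)^*.$$
In particular the corank depends only on $X$ and $k$.
\end{theorem}

For $X=\PP^2$ and $A$ a line, the hypothesis reads $k\le d-4$. By Theorem \ref{thmA}(2), ``ample'' cannot be replaced by ``nef'' for any $k$. When $k=1$ and $X$ is regular, we obtain an effective form of the known equality $\corank(\gamma^1_C)=h^0(-K_X)$ for sufficiently ample curves (see \cite[Section 4]{wahl02}). The main step is a vanishing theorem for bundles of principal parts (Proposition \ref{vanishing}), valid in a range where their graded pieces can have higher cohomology.

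Finally, we compute $Q_k(X)$ for all surfaces of non-negative Kodaira dimension.

\begin{theorem}\label{thmC} (see Theorem \ref{kodaira})
In the situation of Theorem \ref{thmB}, assume that $\kappa(X)\ge0$. Then $\gamma^k_C$ is surjective, with exactly the following exceptions:
\begin{enumerate}
\item $X$ is a K3 surface and $k=1$, where the corank is $1$;
\item $X$ is abelian and $k\ge2$, where the corank is $k$;
\item $X$ is bielliptic, $K_X$ has order $m$ and $k\ge m$, where the corank is $\lfloor k/m\rfloor$.
\end{enumerate}
In cases (2) and (3) these numbers are lower bounds for the corank for every smooth irreducible curve of genus at least $2$ on $X$.
\end{theorem}

For abelian surfaces and $k\le2$ this goes back to Colombo, Frediani and Pareschi \cite{cfp}. Surjectivity of higher Gaussian maps was proved for suitable curves on K3 surfaces in \cite{cf,ro}, for complete intersections in \cite{bf}, and for curves on products of curves and on unnodal Enriques surfaces in \cite{ffl}. The numerical hypotheses in those papers are adapted to the surface, and we do not claim to recover all their cases.

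Section \ref{s2} relates Gaussian maps to principal parts. Plane curves are treated in Section \ref{s3}. Section \ref{s4} contains the vanishing theorem and the proof of Theorem \ref{thmB}, and Section \ref{s5} the proof of Theorem \ref{thmC}.

\section{Gaussian maps and principal parts}\label{s2}

Let $Y$ be a complex projective scheme, $I=I_{\Delta_Y}$ the ideal of the diagonal and $p,q:Y\times Y\to Y$ the projections. The sheaf of principal parts of order $k$ of a line bundle $M$ is
$$P^k_Y(M)=p_*(q^*M\otimes\OO_{Y\times Y}/I^{k+1}).$$
Principal parts and symmetric powers of negative order are zero by convention. Pulling back by $q$ gives a $\CC$-linear map $d^k:M\to P^k_Y(M)$. Every differential operator of order at most $k$ on $M$ is the composition of $d^k$ with a unique $\OO_Y$-linear map. Truncation gives an exact sequence
\begin{equation}\label{trunc}
0\to I^k/I^{k+1}\otimes M\to P^k_Y(M)\to P^{k-1}_Y(M)\to0 .
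\end{equation}
If $Y$ is smooth, then $I^k/I^{k+1}=S^k\Omega^1_Y$ and $P^k_Y(M)$ is a vector bundle.

Let $L$ be a second line bundle. The cohomology of $L\otimes P^k_Y(M)$ is that of the sheaf $(L\boxtimes M)\otimes\OO_{Y\times Y}/I^{k+1}$. Exchanging the two factors, we get
\begin{equation}\label{swap}
H^i(L\otimes P^k_Y(M))\cong H^i(M\otimes P^k_Y(L)).
\end{equation}
Reduction modulo $I^{k+1}$ defines a map
$$j^k=j^k_{L,M}:H^0(L)\otimes H^0(M)\longrightarrow H^0(L\otimes P^k_Y(M)).$$
The $k$-th Gaussian map is its restriction
$$\gamma^k=\gamma^k_{L,M}:\ker j^{k-1}\longrightarrow H^0(I^k/I^{k+1}\otimes L\otimes M).$$
For a curve $C$ and $L=M=K_C$ we write $j^k_C$ and $\gamma^k_C$.

\begin{lemma}\label{linear}
We have $\ker\gamma^k=\ker j^k$ and $\rank\gamma^k=\rank j^k-\rank j^{k-1}$. Moreover
$$\coker\gamma^k\cong\ker(\coker j^k\to\coker j^{k-1}).$$
\end{lemma}

\begin{proof}
The first two assertions follow from $\ker j^k\subseteq\ker j^{k-1}$. Let $T$ be the target of $\gamma^k$. By \eqref{trunc} we have $\im\gamma^k=T\cap\im j^k$, so $\coker\gamma^k$ injects into the kernel on the right. If a section $s$ of $L\otimes P^k_Y(M)$ truncates to $j^{k-1}(w)$, then $s-j^k(w)\in T$. This gives surjectivity.
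\end{proof}

The next lemma is the analogue of the conormal sequence for principal parts. In low order, closely related sequences are used in \cite[Section 2]{cfp}.

\begin{lemma}\label{conormal}
Let $Y$ be a reduced effective divisor on a smooth projective variety $X$, and let $M$ be a line bundle on $X$. There are exact sequences
\begin{equation}\label{jetconormal}
0\to P^{k-1}_X(M(-Y))|_Y\to P^k_X(M)|_Y\to P^k_Y(M|_Y)\to0,
\end{equation}
compatible with truncation. The first map is multiplication by $q^*f$, where $f$ is the equation of $Y$. The kernels of the truncation maps form the sequence
\begin{equation}\label{symconormal}
0\to (S^{k-1}\Omega^1_X\otimes M(-Y))|_Y\xrightarrow{\,df\,}(S^k\Omega^1_X\otimes M)|_Y\to S^k\Omega^1_Y\otimes M\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We may work locally and trivialize $M$. Let $\mathcal J$ be the ideal of $\Delta_Y$ in $Y\times X$, so that $P^k_X(M)|_Y=\OO_{Y\times X}/\mathcal J^{k+1}$. The function $q^*f$ lies in $\mathcal J$ and defines $Y\times Y$ in $Y\times X$. Hence multiplication by $q^*f$ gives a map $\OO_{Y\times X}/\mathcal J^{k}\to\OO_{Y\times X}/\mathcal J^{k+1}$ with cokernel $P^k_Y(M|_Y)$.

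On graded pieces this map is multiplication by $df$ in the symmetric algebra of $\Omega^1_X|_Y$. It is therefore injective on the smooth locus of $Y$. Since $Y$ is reduced and the source is locally free, it is an injective map of sheaves. The last assertion follows from the snake lemma.
\end{proof}

\section{Plane curves}\label{s3}

We begin on $\PP=\PP^N$, with $N\ge2$. Put $V_m=H^0(\OO_\PP(m))$ and $s(m)=\dim V_m$, so that $s(m)=0$ for $m<0$. The following facts are well known (for the first, see \cite[Proposition 2.2]{ds}). We include the short proofs.

\begin{lemma}\label{split}
Let $k\ge0$.
\begin{enumerate}
\item If $b<0$ or $b\ge k$, then $P^k_\PP(\OO(b))\cong V_k\otimes\OO(b-k)$.
\item If $a,b\ge k$, then $j^k_{\OO_\PP(a),\OO_\PP(b)}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A local section of $\OO(b)$ is a homogeneous function $\varphi(x)$ of degree $b$. Regard $V_k$ as the space of forms of degree $k$ in new variables $y$. The differential operator
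$$\varphi\longmapsto\sum_{|\alpha|=k}\frac{y^\alpha}{\alpha!}\,\partial^\alpha\varphi(x)$$
defines a map $P^k_\PP(\OO(b))\to V_k\otimes\OO(b-k)$ between bundles of the same rank. Euler's formula reads $(b-|\alpha|)\partial^\alpha\varphi=\sum_i x_i\partial_i\partial^\alpha\varphi$, and $b-|\alpha|\neq0$ for $|\alpha|<k$. So if all derivatives of order $k$ vanish at a point, then so do all those of lower order. Hence the map is injective on every fibre.

(2) Identify $V_a\otimes V_b$ with the polynomials of bidegree $(a,b)$ in $(x,y)$. The operators $e=\sum x_i\,\partial/\partial y_i$ and $\sum y_i\,\partial/\partial x_i$ generate an action of $\mathfrak{sl}_2$ on the polynomials of total degree $a+b$. Its weight spaces are the $V_{a'}\otimes V_{b'}$, of weight $a'-b'$.

By (1), $j^k$ sends $\psi(x)\varphi(y)$ to the part of $\psi(x)\varphi(x+y)$ of degree $k$ in $y$. By Taylor's formula,
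$$j^k=\frac{e^{b-k}}{(b-k)!}:V_a\otimes V_b\longrightarrow V_{a+b-k}\otimes V_k .$$
Since $a+b-2k\ge|a-b|$, an irreducible representation containing the weight $a+b-2k$ also contains the weight $a-b$, and $e^{b-k}$ maps the second weight space onto the first. So $j^k$ is onto.
\end{proof}

\begin{proposition}\label{hyper}
Let $Y\subset\PP^N$ be a reduced hypersurface of degree $d$, and put $h(m)=h^0(\OO_Y(m))=s(m)-s(m-d)$. Let $0\le k\le\min(a,b)$ and $b<d$, and write $j^k=j^k_{\OO_Y(a),\OO_Y(b)}$. Then
\begin{equation}\label{rankj}
\rank j^k=s(k)\,h(a+b-k)-s(k-1)\,h(a+b-k-d+1).
\end{equation}
If $N\ge3$, then $j^k$ is surjective. If $a,b\le d-2$ and $k=\min(a,b)$, then $j^k$ is injective.
\end{proposition}

\begin{proof}
Since $b\ge k$ and $b-d<0$, Lemma \ref{split}(1) applies to the first two terms of \eqref{jetconormal} for $M=\OO(b)$. After twisting by $\OO(a)$, this sequence becomes
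$$0\to V_{k-1}\otimes\OO_Y(a+b-k-d+1)\to V_k\otimes\OO_Y(a+b-k)\xrightarrow{\,\rho\,}\OO_Y(a)\otimes P^k_Y(\OO_Y(b))\to0 .$$
All restriction maps $V_m\to H^0(\OO_Y(m))$ are onto. Hence $j^k$ has the same image as the composition
$$V_a\otimes V_b\to V_k\otimes V_{a+b-k}\to V_k\otimes H^0(\OO_Y(a+b-k))\xrightarrow{H^0(\rho)}H^0(\OO_Y(a)\otimes P^k_Y(\OO_Y(b))).$$
The first arrow is onto by Lemma \ref{split}(2), and the second is a restriction map. Thus $\im j^k=\im H^0(\rho)$, which gives \eqref{rankj}.

If $N\ge3$, then $H^1(\OO_Y(m))=0$ for all $m$, so $H^0(\rho)$ is onto. If $a,b\le d-2$ and $k=\min(a,b)$, then $a+b-k-d+1<0$. In this case \eqref{rankj} equals $s(a)s(b)$, which is the dimension of the domain of $j^k$.
\end{proof}

We now take $N=2$.

\begin{theorem}\label{plane}
Let $C=\{F=0\}$ be a smooth plane curve of degree $d\ge4$ and genus $g$. Then
$$\rank(\gamma^k_C)=\begin{cases}\frac{2k+3}{2}\big(d(d-3)-k(k+3)\big)&\text{if }0\le k\le d-4,\\ g&\text{if }k=d-3,\\ 0&\text{if }k\ge d-2.\end{cases}$$
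For $k\le d-4$ the corank is $k(k+3)(2k+3)/2$. The map $\gamma^{d-3}_C$ is injective, and its image is
$$\{G(\partial_0F,\partial_1F,\partial_2F)\ :\ G\text{ a form of degree }d-3\}\subset H^0(K_C^{\otimes(d-1)}).$$
\end{theorem}

\begin{proof}
Put $n=d-3$. Then $K_C=\OO_C(n)$, $g=s(n)$ and $2g-2=nd=n(n+3)$. We apply Proposition \ref{hyper} with $a=b=n$. It shows that $j^n_C$ is injective. So $\gamma^n_C$ is injective, and the domain of $\gamma^k_C$ is zero for $k>n$.

Let $0\le k\le n$. Set $\varepsilon_k=1$ if $k=n$ and $\varepsilon_k=0$ otherwise. By Riemann--Roch, $h(m)=d(m-\frac n2)+h(n-m)$. As $k+2<d$, we obtain
$$h(2n-k)=d\Big(\frac{3n}2-k\Big)+\varepsilon_k,\qquad h(n-k-2)=d\Big(\frac n2-k-2\Big)+s(k+2).$$
Substituting in \eqref{rankj} gives
$$\rank j^k_C=(k+1)(k+3)(g-1)-s(k-1)s(k+2)+\varepsilon_k\,g .$$
This also holds for $k=-1$, where both sides vanish. Moreover
\begin{equation}\label{difference}
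s(k-1)s(k+2)-s(k-2)s(k+1)=\frac{k(k+3)(2k+3)}2 .
\end{equation}
By Lemma \ref{linear},
$$\rank\gamma^k_C=(2k+3)(g-1)-\frac{k(k+3)(2k+3)}2+\varepsilon_k\,g .$$
Since $h^0(K_C^{\otimes(k+2)})=(2k+3)(g-1)$, this proves the formulas for $k<n$. For $k=n$ the first two terms cancel and the rank is $g$.

It remains to find the image of $\gamma^n_C$. The three components of $x\wedge y$ are sections of $I_{\Delta_C}\otimes(\OO_C(1)\boxtimes\OO_C(1))$, with leading term $x\wedge dx$. Both $x$ and $dx$ are annihilated by the gradient $\nabla F$, and neither $x\wedge dx$ nor $\nabla F$ vanishes anywhere on $C$. So $x\wedge dx=\nabla F$ for a suitable choice of the isomorphism $K_C\cong\OO_C(n)$. If $G$ is a form of degree $n$, then $G(x\wedge y)$ lies in the domain of $\gamma^n_C$ and is mapped to $G(\nabla F)$. The dual curve of $C$ is irreducible of degree $d(d-1)>n$, so $G\mapsto G(\nabla F)|_C$ is injective. These sections therefore form a space of dimension $s(n)=g$, which is the whole image.
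\end{proof}

\begin{remark}\label{half}
Let $n=d-3$ and $k\le n$. By the proof of Proposition \ref{hyper}, $V_n\otimes V_n$ surjects onto $H^0(\OO_C(n)\otimes P^l_{\PP^2}(\OO(n)))$ for all $l\le n$. Truncation is therefore surjective on these spaces, and
$$h^0(S^k\Omega^1_{\PP^2}(2n)|_C)=s(k)h(2n-k)-s(k-1)h(2n-k+1).$$
Comparing with \eqref{rankj}, we find
\begin{align*}
\rank\gamma^k_C-h^0(S^k\Omega^1_{\PP^2}(2n)|_C)&=s(k-2)s(n-k-1)-s(k-1)s(n-k-2)\\
&=\tfrac12\,k(n-k)(2k-n).
\end{align*}
This is positive for $n/2<k<n$. In that range the image of $\gamma^k_C$ is too large to come from $H^0(S^k\Omega^1_{\PP^2}(2n)|_C)$, as it does in \cite{ffl}. For example, for a sextic and $k=2$ the rank is $28$, while that space has dimension $27$.
\end{remark}

\begin{remark}\label{further}
The computation of the ranks in Theorem \ref{plane} did not use smoothness. It holds for every reduced plane curve, with $K_C$ the dualizing sheaf, $g$ the arithmetic genus and $\gamma^k_C$ defined as in Section \ref{s2}.

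Proposition \ref{hyper} and Lemma \ref{linear} also give the ranks of all the maps $\gamma^k_{\OO_Y(a),\OO_Y(b)}$ with $0\le a,b\le d-2$, in any dimension. In particular, let $Y\subset\PP^N$ be a smooth hypersurface of degree $d\ge N+1$, with $N\ge3$. Then the Gaussian maps of $K_Y$ are surjective for $k\le d-N-1$, and have zero domain for larger $k$.
\end{remark}

\section{Curves on an arbitrary surface}\label{s4}

In this section $X$ is a smooth projective surface. When convenient, we write line bundles additively. We use two standard vanishing theorems. The first is due to Griffiths (see \cite[Section 7.3]{laz}).

\begin{theorem}\label{griffiths}
Let $E$ be a globally generated vector bundle and $M$ an ample line bundle on $X$. Then $H^i(K_X\otimes S^jE\otimes\det E\otimes M)=0$ for all $i>0$ and $j\ge0$.
\end{theorem}

The second is the argument of Bertram, Ein and Lazarsfeld \cite{bel}.

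\begin{lemma}\label{bel}
Let $W$ be a smooth subvariety of codimension $c$ of a smooth projective variety $Z$. Let $B$ be a line bundle such that $I_W\otimes B$ is globally generated, and let $G$ be a nef and big line bundle. Then
$$H^i\big(Z,I_W^l\otimes(K_Z+(l+c-1)B+G)\big)=0\qquad\text{for }i>0,\ l\ge1 .$$
\end{lemma}

\begin{proof}
Let $\mu:Z'\to Z$ be the blow-up of $W$, with exceptional divisor $E$. The group in question is the $i$-th cohomology group of $K_{Z'}+(l+c-1)(\mu^*B-E)+\mu^*G$. Since $\mu^*B-E$ is globally generated, it vanishes by the Kawamata--Viehweg theorem.
\end{proof}

\begin{proposition}\label{vanishing}
Let $A$ be a very ample and $M$ an ample line bundle on $X$. Let $k\ge0$ and $L=K_X+(k+3)A+M$. Then:
\begin{enumerate}
\item $j^k_{L,L}$ is surjective, and $H^i(L\otimes P^k_X(L))=0$ for $i>0$;
\item $H^i(K_X\otimes P^k_X(L))=0$ for $i>0$.
\end{enumerate}
\end{proposition}

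\begin{proof}
Write $\Delta=\Delta_X$. The sheaf $I_\Delta\otimes(A\boxtimes A)$ is globally generated. Lemma \ref{bel} with $c=2$, $l=k+1$ and $G=(A+M)\boxtimes(A+M)$ shows that $I_\Delta^{k+1}\otimes(L\boxtimes L)$ has no higher cohomology. The same holds for $L\boxtimes L$, by Kodaira vanishing. This proves (1).

For (2) we use the classical device of passing to the ruled join of $X$ with itself, where the diagonal is cut out by linear equations.

\smallskip\noindent\textbf{The join.}
Let $\pi:J=\PP(p^*A\oplus q^*A)\to X\times X$ be the bundle of one-dimensional quotients, and put $\xi=\OO_J(1)$. We omit $\pi^*$ from the notation for line bundles. The bundle $\xi$ is globally generated and $\xi^5=(A^2)^2>0$, so $\xi$ is nef and big. The tautological quotient has components
$$u\in H^0(\xi-p^*A),\qquad v\in H^0(\xi-q^*A).$$
Over $\Delta$ they are sections of the same line bundle. Let $\Sigma\subset\pi^{-1}(\Delta)$ be the locus $u=v$. Then $\Sigma\cong X$ has codimension $3$ in $J$, it lies in the open set $J^\circ=\{uv\ne0\}$, and $\xi|_\Sigma\cong A$.

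We claim that $I_\Sigma\otimes\xi$ is generated by the sections $u\,p^*\sigma-v\,q^*\sigma$, for $\sigma\in H^0(A)$. Take $0\neq\sigma_0\in H^0(A)$ and use it to trivialize $A$ on $U=\{\sigma_0\neq0\}$. The open sets $U\times U$ cover $X\times X$, and $\pi^{-1}(U\times U)=U\times U\times\PP^1$ with homogeneous coordinates $u,v$. The section given by $\sigma_0$ is $u-v$. Modulo this section $u$ is invertible, and the other sections become $u\,(p^*\varphi-q^*\varphi)$ with $\varphi=\sigma/\sigma_0$. As $A$ is very ample, the functions $p^*\varphi-q^*\varphi$ generate $I_\Delta$ on $U\times U$. The claim follows.

Consider the line bundle
$$\cL=K_J+(k+3)\xi+q^*M=p^*(K_X+A)+q^*(K_X+A+M)+(k+1)\xi .$$

\smallskip\noindent\textbf{Vanishing on the join.}
By the claim, the rank $3$ bundle $E=I_\Sigma/I_\Sigma^2\otimes A$ on $\Sigma\cong X$ is globally generated. By adjunction $K_J|_\Sigma=K_X+\det E-3A$, so
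$$I^j_\Sigma/I^{j+1}_\Sigma\otimes\cL\cong K_X\otimes S^jE\otimes\det E\otimes\big((k-j)A+M\big).$$
Theorem \ref{griffiths}, applied for $0\le j\le k$, gives
\begin{equation}\label{joinvan}
H^i(\cL/I_\Sigma^{k+1}\cL)=H^i(\cL/I_\Sigma^{k}\cL)=0\qquad\text{for }i>0 .
\end{equation}
Moreover, the map
\begin{equation}\label{joinsurj}
H^0(J,\cL)\longrightarrow H^0(\cL/I_\Sigma^k\cL)
\end{equation}
is surjective. This is trivial for $k=0$. For $k\ge1$ it follows from Lemma \ref{bel} with $c=3$, $l=k$, $B=\xi$ and $G=\xi+q^*M$.

\smallskip\noindent\textbf{The Euler operator.}
Put $L_i=(K_X+iA)\boxtimes(L-iA)$. Then $u^{i-1}v^{k+2-i}$ is a rational section of $\cL-L_i$, invertible on $J^\circ$, and
\begin{equation}\label{weights}
H^0(J,\cL)=\bigoplus_{i=1}^{k+2}u^{i-1}v^{k+2-i}\,H^0(X\times X,L_i).
\end{equation}
We use the section with $i=0$ to identify $\cL|_{J^\circ}$ with the pull-back of $L_0=K_X\boxtimes L$. Now $J^\circ\to X\times X$ is a $\CC^*$-bundle with fibre coordinate $t=u/v$. Its Euler vector field $t\,\partial/\partial t$ acts on the pull-back of $L_0$, and so defines a first order operator $\theta$ on $\cL|_{J^\circ}$, linear over $\OO_{X\times X}$. It acts on the $i$-th summand of \eqref{weights} as multiplication by $i$. Since $i=0$ does not occur, \emph{$\theta$ is an automorphism of $H^0(J,\cL)$}.

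By the Leibniz rule, $\theta$ maps $I_\Sigma^{k+1}\cL$ into $I_\Sigma^k\cL$. We obtain a complex of sheaves on $\Sigma\cong\Delta$:
\begin{equation}\label{euler}
0\to L_0/I_\Delta^{k+1}L_0\xrightarrow{\,\pi^*\,}\cL/I_\Sigma^{k+1}\cL\xrightarrow{\,\theta\,}\cL/I_\Sigma^{k}\cL\to0 .
\end{equation}
This complex is exact. Indeed, in the charts above $I_\Sigma$ is generated by $I_\Delta$ and $t-1$. The power series $\tau=\log t$ in $t-1$ makes sense modulo any power of $I_\Sigma$, and
$$\OO_J/I_\Sigma^{k+1}=\bigoplus_{j=0}^k\tau^j\cdot\OO_{X\times X}/I_\Delta^{k+1-j},\qquad\theta=\partial/\partial\tau .$$
So $\theta$ kills the summand $j=0$. For $j\ge1$ it maps the $j$-th summand isomorphically onto the $(j-1)$-th summand of $\OO_J/I_\Sigma^k$.

The map $\theta$ in \eqref{euler} is surjective on global sections, because \eqref{joinsurj} is surjective and $\theta$ is an automorphism of $H^0(J,\cL)$. By \eqref{joinvan}, the sheaf $L_0/I_\Delta^{k+1}L_0$ then has no higher cohomology. Its cohomology is that of $K_X\otimes P^k_X(L)$, so (2) is proved.
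\end{proof}

\begin{definition}
Let $\cD_m=\Hom(P^m_X(K_X),\OO_X)$ be the space of global differential operators $K_X\to\OO_X$ of order at most $m$. Such an operator $D$ is a morphism of sheaves of vector spaces, so it induces a map $D_*:H^1(K_X)\to H^1(\OO_X)$. We set
$$\cN_m=\{D\in\cD_m:D_*=0\},\qquad Q_k(X)=\cN_{k-1}/\cN_{k-2}.$$
The symbol map embeds $Q_k(X)$ in $H^0(S^{k-1}T_X\otimes K_X^{-1})$.
\end{definition}

Now let $C\subset X$ be any smooth irreducible curve, and put $L=K_X+C$. Denote by $\partial:H^0(K_C)\to H^1(K_X)$ the coboundary map of the adjunction sequence
\begin{equation}\label{adj}
0\to K_X\to L\to K_C\to0 .
\end{equation}
We tensor \eqref{jetconormal}, for $M=L$, with $L$, and we tensor \eqref{adj} with $P^{k-1}_X(K_X)$. This gives exact sequences
\begin{gather}
0\to(L\otimes P^{k-1}_X(K_X))|_C\to(L\otimes P^k_X(L))|_C\to K_C\otimes P^k_C(K_C)\to0,\label{seqA}\\
0\to K_X\otimes P^{k-1}_X(K_X)\to L\otimes P^{k-1}_X(K_X)\to(L\otimes P^{k-1}_X(K_X))|_C\to0 .\label{seqB}
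\end{gather}
Let $\alpha_k$ be the coboundary map $H^0\to H^1$ of \eqref{seqA}, and $\beta_k$ the coboundary map $H^1\to H^2$ of \eqref{seqB}. By Serre duality we obtain a map
$$\delta_k=\beta_k\alpha_k:H^0(K_C\otimes P^k_C(K_C))\longrightarrow H^2(K_X\otimes P^{k-1}_X(K_X))=\cD_{k-1}^* .$$
The maps $\delta_k$ are compatible with truncation on the left and with the restrictions $\cD_{k-1}^*\to\cD_{k-2}^*$ on the right.

The next lemma extends the computations of extension classes made in \cite{bm} for K3 surfaces and $k=1$, and in \cite{cfp} for abelian surfaces and $k\le2$.

\begin{lemma}\label{pairing}
For $\omega,\eta\in H^0(K_C)$ and $D\in\cD_{k-1}$ we have, up to a sign that depends only on conventions,
$$\langle\delta_k\,j^k_C(\omega\otimes\eta),D\rangle=\partial\omega\cup D_*(\partial\eta)\ \in H^2(K_X)=\CC .$$
\end{lemma}

\begin{proof}
Taking jets, restricting to $C$ and multiplying by $\omega$ defines a morphism from \eqref{adj} to \eqref{seqA}, as exact sequences of sheaves of vector spaces on $X$. Here we use $d^{k-1}$ on the first term and $d^k$ on the other two. The left square commutes because $q^*(f\varphi)=q^*f\cdot q^*\varphi$, where $f$ is the equation of $C$. This morphism sends $\eta$ to $j^k_C(\omega\otimes\eta)$. Hence
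$$\alpha_k\,j^k_C(\omega\otimes\eta)=\omega\cup\zeta,\qquad\text{where }\zeta=d^{k-1}_*(\partial\eta)\in H^1(X,P^{k-1}_X(K_X)).$$
Since \eqref{seqB} is \eqref{adj} tensored with a vector bundle, $\beta_k(\omega\cup\zeta)=\partial\omega\cup\zeta$. Finally, the linear map $P^{k-1}_X(K_X)\to\OO_X$ given by $D$ sends $\zeta$ to $D_*(\partial\eta)$.
\end{proof}

By Lemma \ref{pairing}, $\delta_k$ induces a map $\coker j^k_C\to\cN_{k-1}^*$. By Lemma \ref{linear}, the maps for $k$ and $k-1$ together induce
$$\Phi_k:\coker\gamma^k_C\longrightarrow\ker(\cN_{k-1}^*\to\cN_{k-2}^*)=Q_k(X)^* .$$

\begin{theorem}\label{surface}
Let $C$ be a smooth irreducible curve on a smooth projective surface $X$, and let $k\ge1$.
\begin{enumerate}
\item If $C-(k+3)A$ is ample for some very ample $A$, then $\Phi_k$ is an isomorphism.
\item If $H^1(C,S^k\Omega^1_X|_C\otimes K_C^{\otimes2})=0$ and $H^2(X,S^{k-1}\Omega^1_X\otimes K_X^{\otimes 2}(C))=0$, then $\Phi_k$ is surjective.
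\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{linear}, it is enough to show that $\coker j^l_C\to\cN_{l-1}^*$ is an isomorphism for $0\le l\le k$. For all such $l$ the divisor $C-(l+3)A$ is ample, so Proposition \ref{vanishing} applies to $L=K_X+C$ in order $l$. Apply it to the sequence
$$0\to K_X\otimes P^l_X(L)\to L\otimes P^l_X(L)\to(L\otimes P^l_X(L))|_C\to0 .$$
We find that $H^1((L\otimes P^l_X(L))|_C)=0$, and that $H^0(L)\otimes H^0(L)$ surjects onto $H^0((L\otimes P^l_X(L))|_C)$. By \eqref{seqA}, $\alpha_l$ is therefore surjective, and its kernel is contained in $\im j^l_C$.

By \eqref{swap} and Proposition \ref{vanishing}(2),
$$H^i(L\otimes P^{l-1}_X(K_X))\cong H^i(K_X\otimes P^{l-1}_X(L))=0\qquad\text{for }i=1,2 .$$
So $\beta_l$ is an isomorphism. It follows that $\delta_l$ induces an isomorphism
$$\coker j^l_C\cong\cD_{l-1}^*/\delta_l(\im j^l_C).$$
Since $C$ is ample, $H^1(L)=0$ and $\partial$ is surjective. The pairing between $H^1(K_X)$ and $H^1(\OO_X)$ is perfect. Hence, by Lemma \ref{pairing}, the annihilator of $\delta_l(\im j^l_C)$ in $\cD_{l-1}$ is exactly $\cN_{l-1}$. This gives $\coker j^l_C\cong\cN_{l-1}^*$.

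(2) The kernels of truncation in \eqref{seqA} and \eqref{seqB} form the sequences
\begin{gather}
0\to(S^{k-1}\Omega^1_X\otimes K_X^{\otimes2}(C))|_C\to S^k\Omega^1_X|_C\otimes K_C^{\otimes2}\to K_C^{\otimes(k+2)}\to0,\label{grA}\\
0\to S^{k-1}\Omega^1_X\otimes K_X^{\otimes2}\to S^{k-1}\Omega^1_X\otimes K_X^{\otimes2}(C)\to(S^{k-1}\Omega^1_X\otimes K_X^{\otimes2}(C))|_C\to0 .\label{grB}
\end{gather}
Let $\alpha'$ and $\beta'$ be the corresponding coboundary maps. By naturality, $\Phi_k$ is induced by the composition
\begin{equation}\label{symbol}
H^0(K_C^{\otimes(k+2)})\xrightarrow{\,\beta'\alpha'\,}H^2(S^{k-1}\Omega^1_X\otimes K_X^{\otimes2})=H^0(S^{k-1}T_X\otimes K_X^{-1})^*\twoheadrightarrow Q_k(X)^* .
\end{equation}
The two hypotheses imply that $\alpha'$ and $\beta'$ are surjective.
\end{proof}

\begin{remark}
On a regular surface $\cN_m=\cD_m$. For $X=\PP^2$, Lemma \ref{split}(1) gives $\dim\cD_{k-1}=s(k-1)s(k+2)$. So $\dim Q_k(\PP^2)=k(k+3)(2k+3)/2$ by \eqref{difference}, and we recover Theorem \ref{plane} for $1\le k\le d-4$. For a plane curve of degree $k+3$, Theorem \ref{plane} gives corank $\dim Q_k(\PP^2)-g$. Thus, for every $k\ge1$, Theorem \ref{surface}(1) fails if $C-(k+3)A$ is only assumed to be nef.
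\end{remark}

\begin{remark}
On $X=\PP^1\times\PP^1$ the bundles $S^mT_X\otimes K_X^{-1}=\bigoplus_{i+j=m}\OO(2i+2,2j+2)$ have no $H^1$, so every symbol comes from a global operator. Hence a smooth curve of bidegree $(d_1,d_2)$ satisfies
$$\corank\gamma^k_C=\sum_{i+j=k-1}(2i+3)(2j+3)=\frac{k(2k^2+12k+13)}3$$
for $1\le k\le\min(d_1,d_2)-4$.
\end{remark}

\section{Curves on surfaces of non-negative Kodaira dimension}\label{s5}

We use two results on symmetric tensors. By Kobayashi \cite{ko}, a K3 surface satisfies $H^0(S^jT_X)=0$ for all $j\ge1$. By Miyaoka \cite{mi}, if $X$ is not uniruled and $A$ is ample, then $\Omega^1_X|_\Gamma$ is nef for a general curve $\Gamma\in|rA|$ with $r\gg0$.

\begin{proposition}\label{Qk}
Let $X$ be a smooth projective surface with $\kappa(X)\ge0$, and let $k\ge1$. Then
$$\dim Q_k(X)=\begin{cases}1&\text{if $X$ is a K3 surface and }k=1,\\ k&\text{if $X$ is abelian and }k\ge2,\\ \lfloor k/m\rfloor&\text{if $X$ is bielliptic and $K_X$ has order }m,\\ 0&\text{otherwise.}\end{cases}$$
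\end{proposition}

\begin{proof}
Suppose first that $K_X$ is not numerically trivial. Then some multiple of $K_X$ is a non-zero effective divisor, so $K_X\cdot\Gamma>0$ for $\Gamma$ as above. Thus $(S^{k-1}\Omega^1_X\otimes K_X)|_\Gamma$ is ample, and its dual has no sections. These curves cover a dense subset of $X$. So $H^0(S^{k-1}T_X\otimes K_X^{-1})=0$, and $Q_k(X)=0$. There remain the four classes of surfaces with $K_X\equiv0$.

\smallskip\noindent\textbf{K3 and Enriques surfaces.}
These are regular, so $Q_1(X)=H^0(K_X^{-1})$. This has dimension $1$ and $0$ respectively. For $k\ge2$, Kobayashi's theorem on $X$ or on its K3 cover gives $Q_k(X)=0$.

\smallskip\noindent\textbf{Abelian surfaces.}
Let $z,w$ be linear coordinates on the universal cover. The coefficients of a global differential operator in these coordinates are holomorphic functions on $X$, hence constants. So $\cD_l$ has the basis
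$$D_{ij}:\varphi\,dz\wedge dw\longmapsto\partial_z^i\partial_w^j\varphi,\qquad i+j\le l .$$
These operators act on the Dolbeault resolutions by the same formula, and every Dolbeault class is represented by a form with constant coefficients. Hence $(D_{00})_*$ is an isomorphism, while $(D_{ij})_*=0$ for $i+j>0$. Therefore $Q_1(X)=0$. For $k\ge2$, the $k$ operators with $i+j=k-1$ give a basis of $Q_k(X)$.

\smallskip\noindent\textbf{Bielliptic surfaces.}
Write $X=(E_1\times E_2)/G$, where $E_1,E_2$ are elliptic curves with coordinates $z,w$, and the finite group $G$ acts diagonally, by translations on $E_1$. Then $\sigma^*dz=dz$ and $\sigma^*dw=\chi(\sigma)\,dw$ for $\sigma\in G$, where $\chi$ is a character of order $m\ge2$.

The operators on $X$ are the $G$-equivariant operators on $E_1\times E_2$. Since $D_{ij}\circ\sigma^*=\chi(\sigma)^{j+1}\sigma^*\circ D_{ij}$, they are spanned by the $D_{ij}$ with $m\mid j+1$. These have $j\ge1$, so they induce the zero map on $H^1$ on $E_1\times E_2$. The same is then true on $X$, because $H^1(\OO_X)$ injects into $H^1(\OO_{E_1\times E_2})$. So $\dim Q_k(X)$ is the number of $j\in\{0,\dots,k-1\}$ with $m\mid j+1$, which is $\lfloor k/m\rfloor$.
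\end{proof}

\begin{theorem}\label{kodaira}
Let $X$ be a smooth projective surface with $\kappa(X)\ge0$, let $C\subset X$ be a smooth irreducible curve of genus $g$, and let $k\ge1$.
\begin{enumerate}
\item If $C-(k+3)A$ is ample for some very ample $A$, then $\corank\gamma^k_C$ is the number given in Proposition \ref{Qk}.
\item If $X$ is abelian or bielliptic and $g\ge2$, then $\corank\gamma^k_C$ is at least that number.
\item If $X$ is abelian, $g\ge2$ and $k\ge2$, then
$$\im\gamma^k_C\subseteq S^kH^0(\Omega^1_X)\cdot H^0(K_C^{\otimes2}).$$
The right-hand side has codimension $k$ in $H^0(K_C^{\otimes(k+2)})$. Equality holds under the hypothesis of (1).
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{surface}(1) and Proposition \ref{Qk}.

In (2), $\Omega^1_X\cong\OO_X\oplus K_X$ is a sum of numerically trivial line bundles. So $S^k\Omega^1_X|_C\otimes K_C^{\otimes2}$ is a sum of line bundles of degree $4g-4>2g-2$, and it has no $H^1$. The Serre dual of $S^{k-1}\Omega^1_X\otimes K_X^{\otimes2}(C)$ is a sum of line bundles numerically equivalent to $-C$, and it has no sections. Thus Theorem \ref{surface}(2) applies.

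In (3), the source of $\beta'$ is $H^1(K_C)^{\oplus k}$. It surjects onto $Q_k(X)^*$, which also has dimension $k$. Hence the kernel of \eqref{symbol} equals $\ker\alpha'$ and has codimension $k$. This kernel contains $\im\gamma^k_C$. By \eqref{grA} and the triviality of $\Omega^1_X$, we have $\ker\alpha'=S^kH^0(\Omega^1_X)\cdot H^0(K_C^{\otimes2})$. The last assertion follows from (1).
\end{proof}

For $k=2$, the inclusion in part (3) is \cite[Theorem A]{cfp}.

\end{document}
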